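\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{\sc Periodic solutions for the Landau-Lifshitz-Gilbert equation in bodies of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ground state of a large ferromagnetic body is typically far from uniform and may contain point singularities, called Bloch points. We construct time-periodic solutions of the three-dimensional Landau-Lifshitz-Gilbert equation (LLG) with stray field for smooth bodies of any size, shape and anisotropy. The static part of the applied field is taken from an open and dense set. The oscillating part is either weak and of arbitrary period, or of arbitrary amplitude and sufficiently fast. The solutions satisfy the energy identity, and their Bloch points move along periodic $C^1$ paths. The proof rests on a description of minimizers near their singularities and on the spectral analysis of a linearization in which the Bloch points are free to move and to rotate.
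\end{abstract}

\section{Introduction}
Very small ferromagnetic particles are magnetized almost uniformly. In larger samples the magnetization breaks up into domains, walls and vortices, and in three dimensions it may be discontinuous at isolated points. These defects are known as Bloch points \cite{HS}. Our subject is the response of such a sample to an oscillating magnetic field.

Let the body occupy a bounded domain $\Omega\subset\R^3$ with smooth boundary, lengths being measured in units of the exchange length. In an applied field $h$, a magnetization $m:\Omega\to S^2$ has the energy
\[
E_h(m)=\frac12\int_\Omega\abs{\nabla m}^2+\int_\Omega\varphi(x,m)+\frac12\int_{\R^3}\abs{H[m]}^2-\int_\Omega h\cdot m .
\]
Here $\varphi\in C^\infty(\overline\Omega\times\R^3)$ is the anisotropy. The stray field $H[m]$ is the curl-free field in $L^2(\R^3)$ with $\Div(H[m]+\chi_\Omega m)=0$. The dynamics is given by the Landau-Lifshitz-Gilbert equation (LLG)
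\[
m_t=\alpha\,m\times H_{\rm eff}-m\times(m\times H_{\rm eff}),\qquad
H_{\rm eff}=\Delta m+H[m]-\nabla_m\varphi(x,m)+h,
\]
with $\alpha\in\R$ and $\partial_\nu m=0$ on $\partial\Omega$.

The initial value problem has global weak solutions, which need not be unique \cite{AS}, and regular solutions for short times \cite{CF}. Huber \cite{Huber} asked whether a periodic field $h$ gives rise to a periodic solution. He showed that it does if $\varphi=0$, the body is small, it satisfies a shape condition, and the field is weak. There are related results for N\'eel walls in reduced thin-film models \cite{HuberWalls,CLMMP}. The smallness of the body is used twice in \cite{Huber}. It makes energy minimizers regular, and it makes them almost constant, so that the linearization can be computed. For a general body minimizers are only partially regular \cite{Carbou,HK}, and \cite{Huber} names singularities as the obstacle to going further. We know of no earlier result on the resulting question:
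\begin{center}
\itshape Does a periodic field produce a periodic solution of LLG in a body of arbitrary size and shape?
\end{center}

We obtain a positive answer, for every $\Omega$, $\varphi$ and $\alpha$, in the following form. Write
\begin{equation}\label{eq:h}
h(t,x)=h_0(x)+h_1(t/T,x),\qquad h_1\in C^3(\TT\times\overline\Omega,\R^3),\quad \TT=\R/\mathbb Z .
\end{equation}
If $h_0$ lies in a certain open and dense subset of $C^3(\overline\Omega,\R^3)$, then LLG has a $T$-periodic solution in each of two cases:
\begin{itemize}
\item[(a)] $h_1$ is small, with a threshold that does not depend on $T$;
\item[(b)] $h_1$ has time average zero and arbitrary amplitude, and $T$ is small.
\end{itemize}
One may also keep a smooth $h_0$ fixed, for instance $h_0=0$, and change the anisotropy by an arbitrarily small amount. The solutions are of class $H^2$ away from finitely many Bloch points, which move along periodic $C^1$ paths without any force being applied to them. In every body there are fields for which these points are present and do move.

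The answer is not unconditional. Fields of arbitrary amplitude and arbitrary period are not covered, and we ask for more regularity of $h$ and $\partial\Omega$ than \cite{Huber} does. Some genericity assumption is unavoidable for continuation from ground states, as an example in Section~\ref{sec:main} shows.

The Bloch points cause two difficulties. First, the linearization at the model singularity $x/\abs x$ has six bounded homogeneous solutions and six more of order $1/\abs x$. All twelve are locally square integrable, so a domain has to be selected. We keep the three which rotate the singularity and the three which translate it. This choice gives a symmetric operator of index zero, and it is compatible with the nonlinearity. Second, moving a singularity by means of a fixed cut-off function loses regularity in time. We avoid the loss by moving it, at frequency $\omega$, only inside a ball of radius $\abs\omega^{-1/2}$.

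Several tools come from earlier work. We use the regularity theory of \cite{HK,HuberReg} and the classification of tangent maps in \cite{BCL}. For harmonic maps, rates of convergence to the tangent map are due to \cite{AdamsSimon,GW}, and static perturbations of point singularities were studied in \cite{HL,HM}. Closest to our linear theory is the work of Gutwein and Langlais \cite{GL}. They deform static conically singular harmonic maps by varying the singular points and the tangent maps. Their theorem is for dimension at least four, and they exclude dimension three because of the Jacobi fields of order $1/\abs x$. Separation of variables at a conical point goes back to \cite{Kondratev}, and fixing a moving set by a diffeomorphism is familiar from free boundary problems \cite{Hanzawa}. Our resolvent bound is a quantitative form of \cite[Lemma 5.1]{Huber}.

Section~\ref{sec:hedgehog} introduces the class of singular maps we work with, and Section~\ref{sec:min} shows that it contains all minimizers. In Section~\ref{sec:cont} we rewrite LLG near a singular equilibrium. The linearized problem is solved in Sections~\ref{sec:first} and~\ref{sec:second}. The main theorem is stated and proved in Section~\ref{sec:main}.

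\section{Hedgehog maps and LLG}\label{sec:hedgehog}
\paragraph{Notation.}
The norm and the scalar product of $L^2$ are $\norm\cdot$ and $(\cdot,\cdot)$, and $H^2_N$ consists of the $H^2$ functions with vanishing normal derivative. We set $P_m=I-m\otimes m$ and
\begin{gather*}
\tau(m)=P_m\Delta m=\Delta m+\abs{\nabla m}^2m,\qquad
S(m)=\nabla m^T\nabla m-\tfrac12\abs{\nabla m}^2I,\\
g_h(m)=H[m]-\nabla_m\varphi(\cdot,m)+h,\qquad F_h(m)=\tau(m)+P_mg_h(m).
\end{gather*}
Then LLG is equivalent to
\begin{equation}\label{eq:LLG}
\Gamma_m m_t=F_h(m),\qquad \Gamma_mw=\frac{w-\alpha\,m\times w}{1+\alpha^2}.
\end{equation}
The operator $H$ is bounded on $L^p$ for $1<p<\infty$, and $\int_{\R^3}H[u]\cdot H[v]=-(H[u],v)$. In the interior of $\Omega$, the field $H[u]$ has locally the Sobolev regularity of $u$.

\paragraph{The hedgehog.}
The map $n(x)=x/\abs x$ satisfies $\tau(n)=0$. Its Jacobi operator acts on fields $v\perp n$ by
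\[
L_nv=-P_n\Delta v-\abs{\nabla n}^2v=-\partial_r^2v-\tfrac2r\,\partial_rv+r^{-2}\cJ v,\qquad r=\abs x,
\]
where $\cJ+2$ is the Hodge Laplacian on vector fields on $S^2$. Thus $\cJ$ has the eigenvalues $\ell(\ell+1)-2=0,4,10,\dots$, and its kernel is the six-dimensional space
\[
\cN=\{\theta\times n+P_n\beta\mid\theta,\beta\in\R^3\}.
\]
We call the fields $\theta\times n$ rotations. Fields on $S^2$ are extended to $\R^3\setminus\{0\}$ homogeneously of degree zero.

\begin{definition}
Let $\Sigma=\{b_1,\dots,b_N\}\subset\Omega$, where $N\ge0$, and put $n_j=n(\cdot-b_j)$. A map $m:\Omega\to S^2$ is a \emph{hedgehog map} with Bloch points $b_j$ if
\begin{itemize}
\item $m$ is of class $H^2$ outside every neighborhood of $\Sigma$, and $\partial_\nu m=0$;
\item for each $j$ there is $O_j\in O(3)$ such that $m-O_jn_j$ is of class $H^2$ near $b_j$ and vanishes at $b_j$.
\end{itemize}
\end{definition}
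Second derivatives of such maps are always taken on $\Omega\setminus\Sigma$. Let $H^2_\Sigma$ be the space of $H^2$ functions vanishing on $\Sigma$, and let $r$ be the distance to $\Sigma$. We have Hardy's inequalities
\begin{equation}\label{eq:Hardy}
\norm{u/r}\le C\norm u_{H^1}\quad(u\in H^1),\qquad \norm{u/r^2}\le C\norm u_{H^2}\quad(u\in H^2_\Sigma).
\end{equation}
For a hedgehog map $m$, they show that the following multiplication operators are bounded:
\begin{equation}\label{eq:mult}
\nabla m:H^1\to L^2,\qquad \nabla^2m,\ \abs{\nabla m}^2:H^2_\Sigma\to L^2,\qquad m:H^2_\Sigma\to H^2_\Sigma .
\end{equation}
Together with the chain rule they also give, locally near $b_j$,
\begin{equation}\label{eq:comp}
G(u,n_j)\in H^2_\Sigma\quad\text{if $u\in H^2_\Sigma$, $G$ is smooth and $G(0,\cdot)=0$.}
\end{equation}
Apply this to the shortest rotation taking $O_jn_j$ to $m$. It follows that near $b_j$
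\begin{equation}\label{eq:Q}
m=Q_jn_j,\qquad Q_j\in H^2\text{ with values in }O(3),\quad Q_j(b_j)=O_j .
\end{equation}

\begin{lem}\label{lem:variation}
If $m$ is a hedgehog map, then $\tau(m)\in L^2$. For all $\theta\in H^1(\Omega,\R^3)$ and $A\in C^1_c(\Omega,\R^3)$ we have
\begin{equation}\label{eq:variation}
\int_\Omega\nabla m:\nabla(\theta\times m)=-(\tau(m),\theta\times m),\qquad
\int_\Omega S(m):\nabla A=-(\tau(m),A\cdot\nabla m).
\end{equation}
\end{lem}
\begin{proof}
Near $b_j$ we have $\tau(m)=P_m(2\nabla Q_j\cdot\nabla n_j+(\Delta Q_j)n_j)$, which lies in $L^2$ by \eqref{eq:Hardy}. If $\theta$ and $A$ vanish near $\Sigma$, then \eqref{eq:variation} is an integration by parts. In general we multiply them by a cut-off $\eta_\rho=\eta(r/\rho)$ which is $0$ for $r\le\rho$ and $1$ for $r\ge2\rho$, and let $\rho\to0$.

In the first identity, the term containing $\nabla\eta_\rho$ is at most $C\norm{\theta/r}\,\norm{\nabla m}_{L^2(r<2\rho)}$, which tends to zero. In the second, put $u=m-O_jn_j$. The field $S(n_j)\nabla\eta_\rho=-r^{-2}(\partial_r\eta_\rho)n_j$ has integral zero and is bounded in $L^1$, so its integral against $A$ is $O(\rho)$. The difference $S(m)-S(n_j)$ contributes at most
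$C\rho^{-1}\int_{r<2\rho}(\abs{\nabla u}/r+\abs{\nabla u}^2)\le C\rho^{1/2}$.
\end{proof}

\begin{definition}
A map $m\in C(\R,H^1)\cap C^1(\R,L^2)$ is a \emph{hedgehog solution} of LLG if every $m(t)$ is a hedgehog map, its Bloch points $b_1(t),\dots,b_N(t)$ are $C^1$ functions of $t$, equation \eqref{eq:LLG} holds in $L^2$ for every $t$, and
\begin{equation}\label{eq:energy}
\frac{d}{dt}E_{h(t)}(m(t))=-\frac{\norm{m_t}^2}{1+\alpha^2}-(h_t,m).
\end{equation}
\end{definition}
By the first identity in \eqref{eq:variation}, a hedgehog solution is a weak solution on all of $\Omega$ in the usual sense \cite{AS}. By the second, $\Div S(m)$ has no Dirac mass at the Bloch points, so no force is needed to hold or move them. For $N=0$ we recover the class of regular solutions used in \cite{Huber}.

\section{Energy minimizers are hedgehog maps}\label{sec:min}
In this section $h_0\in C^3(\overline\Omega,\R^3)$ is static and $m$ minimizes $E_{h_0}$ on $H^1(\Omega,S^2)$. Minimizers exist by the direct method. The first lemma collects what follows from the known regularity theory.

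\begin{lem}\label{lem:partial}
There is a finite set $\Sigma\subset\Omega$ such that $m$ is of class $H^2$ outside every neighborhood of $\Sigma$, with $\partial_\nu m=0$ and $F_{h_0}(m)=0$. For $b\in\Sigma$ we have $\abs{\nabla m(x)}\le C/\abs{x-b}$ near $b$, and
$\min_{O\in O(3)}\norm{m(b+r\,\cdot)-On}_{H^1(B_2)}\to0$ as $r\to0$.
\end{lem}
\begin{proof}
Let $u\in H^1(\Omega,S^2)$ agree with $m$ outside a set of diameter $d$. Replacing $m$ by $u$ changes the last three terms of $E_{h_0}$ by at most
\[
C\int_{\{u\ne m\}}\big(1+\abs{H[u+m]}\big)\le C_\gamma d^{1+2\gamma}\qquad\text{for every }\gamma\in(0,1).
\]
Moreover, $m$ is a weak solution of $\tau(m)=-P_mg_{h_0}(m)$ with the natural boundary condition, and the right hand side lies in $L^p$ for all $p<\infty$. These two properties are Assumptions (A1) and (A2) of \cite{HuberReg}. Near a boundary point they pass to the even reflection of $m$ in parallel coordinates, with a Lipschitz metric that is Euclidean at that point \cite[Section 2]{HuberReg}. There we work with the reflected map.

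Let $e(x,r)=r^{-1}\int_{B_r(x)}\abs{\nabla m}^2$. We use two consequences of (A1) and (A2), proved in \cite[Section 3 and Theorem 6.1]{HuberReg}. First, by the monotonicity formula, $e(b,r)$ has a finite limit as $r\to0$ for each $b\in\overline\Omega$. Second, there are $\eps_0,\vartheta,C>0$ such that, for $x$ near $b$ and small $r$,
\begin{equation}\label{eq:eps}
e(x,r)\le\eps_0\quad\Longrightarrow\quad\abs{\nabla m}\le C/r\ \text{ on }B_{\vartheta r}(x).
\end{equation}

If $r_k\to0$, the maps $m(b+r_k\cdot)$ are bounded in $H^1_{\rm loc}$, and they minimize the Dirichlet integral on each ball up to an error tending to zero. By Luckhaus' compactness argument (\cite{Luckhaus}, \cite[Section 2.9]{Simon}), a subsequence converges strongly in $H^1_{\rm loc}$ to a locally minimizing harmonic map $\R^3\to S^2$. The normalized energy of the limit on $B_R$ does not depend on $R$, so the limit is homogeneous of degree zero. By \cite{BCL}, such a map is constant or equal to $On$ with $O\in O(3)$.

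If some limit is constant, then $m$ is Lipschitz near $b$ by \eqref{eq:eps}, and hence of class $H^2$ by the equation. This is always the case for $b\in\partial\Omega$, because $On$ is not even with respect to any plane. At the remaining points all limits are of the form $On$. Strong convergence and \eqref{eq:eps}, applied on balls $B_{\sigma\abs{x-b}}(x)$ with a small fixed $\sigma$, then give the gradient bound. In particular these points have no accumulation point in $\overline\Omega$.
\end{proof}

We now upgrade this convergence to a rate.

\begin{lem}\label{lem:structure}
Every minimizer of $E_{h_0}$ is a hedgehog map.
\end{lem}
\begin{proof}
Let $b=0\in\Sigma$. For small $r\le r_0$ put $m_r=m(r\,\cdot)$ and
\[
d(r)=\min_{O\in O(3)}\norm{m_r-On}_{L^2(\cA)},\qquad \cA=\{1/2<\abs x<2\},
\]
and let $O(r)$ attain the minimum. We know that $d(r)\to0$. Since $\cA$ and $2\cA$ overlap,
\begin{equation}\label{eq:O}
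\abs{O(2r)-O(r)}\le C\big(d(r)+d(2r)\big).
\end{equation}
From $\tau(m)\in L^6$ we get $\norm{\tau(m_r)}_{L^2(B_R)}\le C_Rr^{3/2}$. On compact subsets of $\R^3\setminus\{0\}$, the gradient bound shows that $u=m_r-On$ satisfies $\abs{\Delta u}\le C(\abs u+\abs{\nabla u})+\abs{\tau(m_r)}$. Hence
\begin{equation}\label{eq:interior}
\norm{m_r-On}_{H^2(K)}\le C\big(\norm{m_r-On}_{L^2(K')}+r^{3/2}\big)
\end{equation}
for $K\Subset K'\Subset\R^3\setminus\{0\}$ and small $r$.

We claim that $d(r)\le Cr$. Otherwise the finite numbers $M_\sigma=\sup_{r\le r_0}d(r)/\max(r,\sigma)$ tend to infinity as $\sigma\to0$. Choose $\sigma_k\to0$ and $r_k$ with $d_k:=d(r_k)\ge\frac12M_{\sigma_k}\max(r_k,\sigma_k)$. Then $d_k/r_k\to\infty$, so $r_k\to0$ and $d_k\to0$. Moreover,
\[
d(Rr_k)\le2d_k\max(R,1)\qquad\text{whenever }Rr_k\le r_0 .
\]
Put $v_k=(O(r_k)^Tm_{r_k}-n)/d_k$. For dyadic $R\le r_0/r_k$, summation of \eqref{eq:O} gives
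\begin{equation}\label{eq:growth}
\norm{v_k(R\,\cdot)}_{L^2(\cA)}\le CR\quad(R\ge1),\qquad
\norm{v_k(R\,\cdot)}_{L^2(\cA)}\le C(1+\abs{\log R})\quad(R\le1).
\end{equation}
By \eqref{eq:interior}, a subsequence converges in $H^1_{\rm loc}(\R^3\setminus\{0\})$ to a field $v\perp n$ with $L_nv=0$ and $\norm v_{L^2(\cA)}=1$. By the optimality of $O(r_k)$, this field is orthogonal to the rotations in $L^2(\cA)$.

The coefficient of $v$ along an eigenfield of $\cJ$ with eigenvalue $\mu$ is $c_1r^\gamma+c_2r^{-1-\gamma}$, where $\gamma\ge0$ and $\gamma(\gamma+1)=\mu$. The second bound in \eqref{eq:growth} forces $c_2=0$. The first forces $c_1=0$ for $\mu\ge4$, since then $\gamma>1$. So $v\in\cN$, and by orthogonality $v=P_n\beta$ with $\beta\ne0$.

To exclude this, we use inner variations. Being a minimizer, $m$ satisfies the second identity in \eqref{eq:variation}. We apply it to $m_{r_k}$ with $A=\eta(\abs x)\beta$, where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[3/2,\infty)$. The right hand side is $O(r_k^{3/2})=o(d_k)$. On the left, $S(m_{r_k})=S(n+d_kv_k)$, and $S(n)$ contributes nothing. We divide by $d_k$ and pass to the limit. Since $\partial_rn=\partial_rv=0$ and $\nabla n:\nabla v=-2r^{-2}\beta\cdot n$, we find
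\[
0=-\int\eta'\,(\nabla n:\nabla v)\,\beta\cdot n=2\int\frac{\eta'}{r^2}(\beta\cdot n)^2=-\frac{8\pi}3\abs\beta^2 .
\]
This contradiction proves the claim.

By the claim and \eqref{eq:O}, there is $O$ with $\abs{O(r)-O}\le Cr$ for dyadic $r$. Then \eqref{eq:interior} bounds the $H^2$-norm of $m_r-On$ on $\{2/3<\abs x<3/2\}$ by $Cr$. Scaling back, we get $\abs{m-On}\le C\abs x$, and the integral of $\abs{\nabla^2(m-On)}^2+\abs x^{-2}\abs{\nabla(m-On)}^2$ over the dyadic annulus of radius $r$ is at most $Cr$. Summing over the annuli completes the proof.
\end{proof}

\section{Continuation method with moving Bloch points}\label{sec:cont}
An \emph{equilibrium} for $h_0\in C^3(\overline\Omega,\R^3)$ is a hedgehog map $m$ with $F_{h_0}(m)=0$. We fix one and write $\Gamma=\Gamma_m$. Elliptic bootstrapping gives $m\in H^3_{\rm loc}(\Omega\setminus\Sigma)$, and $m$ is smooth on $\Omega\setminus\Sigma$ if $h_0$ is smooth.

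Choose an open set $U$ with $\Sigma\subset U\Subset\Omega$. We use the following spaces of $\R^3$-valued fields:
\begin{gather*}
Y=\{w\in L^2\mid w\cdot m=0\},\qquad V_0=L^2\times H^1,\\
V=\{z=(\theta,A)\in H^2_N\times H^3\mid A=0\text{ outside }U,\ \nabla A=0\text{ on }\Sigma\}.
\end{gather*}
Let $V_1$ be the closure of $V$ in $H^{7/4}\times H^{11/4}$. It embeds into $(C^0\cap W^{1,3})\times C^1$, and
\begin{equation}\label{eq:interpolation}
\norm z_{V_1}\le C\norm z_{V_0}^{1/8}\norm z_V^{7/8}.
\end{equation}
We write $e^\theta$ for the rotation $\exp(\theta\times\cdot)$. For small $z\in V$ we rotate the values of $m$ and displace its argument:
\[
\Phi={\rm id}+A,\qquad u=e^\theta m,\qquad m_z=u\circ\Phi^{-1}.
\]
This parametrization is not injective. That does no harm, because we shall only need a right inverse of the linearization.

The map $z\mapsto m_z$ is continuous into $H^1$ and of class $C^1$ into $L^2$. Its derivative in the direction $z'=(\theta',A')$ is
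\begin{equation}\label{eq:dm}
\partial m_z[z']=\theta''\times m_z-A''\cdot\nabla m_z ,
\end{equation}
where $A''\circ\Phi=A'$ and $(\theta''\circ\Phi)\times\cdot=\frac{d}{d\eps}e^{\theta+\eps\theta'}e^{-\theta}\big|_{\eps=0}$. A field $f\perp m_z$ is pulled back to $f^z=e^{-\theta}(f\circ\Phi)\perp m$. We define
\[
\cG(z)=-F_{h_0}(m_z)^z,\qquad \Lambda(z)z'=(\partial m_z[z'])^z,\qquad \cC(z,s)=P_me^{-\theta}h_1(s,\Phi).
\]
We abbreviate $\Lambda=\Lambda(0)$, so that $\Lambda(\theta,A)=\theta\times m-A\cdot\nabla m$. For the field \eqref{eq:h}, the map $t\mapsto m_{z(t/T)}$ solves \eqref{eq:LLG} if and only if
\begin{equation}\label{eq:z}
\Gamma\Lambda(z)\dot z+\cG(z)=\cC(z,s),\qquad\text{where }\dot z=T^{-1}\partial_sz .
\end{equation}

\begin{lem}\label{lem:chart}
The following holds on sufficiently small balls around the origin.
\begin{itemize}
\item[(i)] For $z\in V$, the map $m_z$ is a hedgehog map with Bloch points $b_j+A(b_j)$.
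\item[(ii)] The maps $\cG:V\to Y$, $\Lambda(\cdot):V_1\to\mathcal L(V_0,Y)$ and $\cC:V_1\times\TT\to Y$ are of class $C^3$ with bounded derivatives. For $\cC$ the bounds are at most $C\norm{h_1}_{C^3}$.
\item[(iii)] The function $\cE(z)=E_{h_0}(m_z)$ is of class $C^2$ on $V$, and $\cE'(z)z'=-(F_{h_0}(m_z),\partial m_z[z'])$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{eq:comp}, $u$ is a hedgehog map with matrices $e^{\theta(b_j)}O_j$. The diffeomorphism $\Phi^{-1}$ is of class $H^3$ and equals the identity outside $U$. Composition with it preserves $H^2$ and the boundary condition. It remains to consider $n_j\circ\Phi^{-1}$. With $b'=\Phi(b_j)$ we write
\[
\Phi^{-1}(x)-b_j=M(x)(x-b'),\qquad M(x)=\int_0^1\nabla\Phi^{-1}\big(b'+t(x-b')\big)\,dt .
\]
Then $M(b')=I$, and $M\in H^2$ near $b'$ by Minkowski's inequality. With $n'=n(\cdot-b')$ we have $n_j\circ\Phi^{-1}-n'=Mn'/\abs{Mn'}-n'$, and \eqref{eq:comp} applies.

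(ii) Put $B=(\nabla\Phi)^{-1}$. Then
\[
(\Delta m_z)\circ\Phi=\Delta u+(BB^T-I):\nabla^2u+c\cdot\nabla u,\qquad c_k=\sum_{i,l}B_{li}\partial_lB_{ki}.
\]
Since $H^2$ is an algebra and $\nabla A$ vanishes on $\Sigma$, the quantities $e^{\pm\theta}\in H^2$, $BB^T-I\in H^2_\Sigma$ and $c\in H^1$ depend smoothly on $z\in V$. Now
\[
\tau(m_z)^z=\tau(m)+P_me^{-\theta}\Big(2\nabla e^\theta\cdot\nabla m+(\Delta e^\theta)m+(BB^T-I):\nabla^2(e^\theta m)+c\cdot\nabla(e^\theta m)\Big).
\]
By \eqref{eq:mult}, the last expression is a sum of bounded multilinear functions of these quantities with values in $L^2$. Hence it is smooth in $z$.

For the stray field we have $H[m_z]\circ\Phi=-B^T\nabla\phi$, where $\phi\in\dot H^1(\R^3)$ solves
\[
\Div\big(\det\nabla\Phi\,(BB^T\nabla\phi-\chi_\Omega Bu)\big)=0 .
\]
By the Lax-Milgram lemma, $\nabla\phi\in L^2$ depends smoothly on $(\nabla A,u)\in L^\infty\times L^2$. The terms containing $\varphi$, $h_0$ and $h_1$ are compositions with $C^3$ functions, and they involve $z$ only as an element of $C^0$. This settles $\cG$ and $\cC$.

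Finally, $\Lambda(z)z'=e^{-\theta}\big((\frac{d}{d\eps}e^{\theta+\eps\theta'}|_{\eps=0})\,m-(\nabla u)BA'\big)$, where $\nabla u=e^\theta\nabla m+(\nabla e^\theta)m$. The claim for $\Lambda(\cdot)$ follows from \eqref{eq:mult} and from $B\in C^0$, $\nabla\theta\in L^3$ and $A'\in L^6$.

(iii) The regularity of $\cE$ follows in the same way after the substitution $x=\Phi(y)$. The derivative of $\frac12\int\abs{\nabla m_z}^2$ in the direction $z'$ is
\[
\int\nabla m_z:\nabla(\theta''\times m_z)-\int S(m_z):\nabla A''.
\]
By (i) and Lemma~\ref{lem:variation}, this equals $-(\tau(m_z),\partial m_z[z'])$. The other terms of the energy contribute $-(g_{h_0}(m_z),\partial m_z[z'])$.
\end{proof}

On $\Omega\setminus\Sigma$, the linearization of $-F_{h_0}$ at $m$ acts on fields $w\perp m$ by
\begin{gather*}
Lw=L^0w+(m\cdot g_{h_0}(m))\,w-P_m\big(H[w]-\nabla_m^2\varphi(\cdot,m)w\big),\\
L^0w=-P_m\Delta w-\abs{\nabla m}^2w .
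\end{gather*}

\begin{lem}\label{lem:hessian}
We have $\cG'(0)=L\Lambda$ and $\cE''(0)[z,z']=(L\Lambda z,\Lambda z')$. In particular, $L\Lambda:V\to Y$ is bounded and $L$ is symmetric on $\Lambda V$. If $m$ is a minimizer, then $(Lw,w)\ge0$ for all $w\in\Lambda V$.
\end{lem}
\begin{proof}
Away from $\Sigma$, the curve $\eps\mapsto m_{\eps z}$ is differentiable in $H^2$ at $\eps=0$, with derivative $\Lambda z$. As $F_{h_0}(m)=0$, the pull-back does not contribute to $\cG'(0)$. This gives the first formula. By Lemma~\ref{lem:chart}(iii), $\cE'(z)z'=\int\cG(z)\cdot\Lambda(z)z'\,\det\nabla\Phi$. We differentiate at $z=0$ and use $\cG(0)=0$.
\end{proof}

\section{Spectral analysis for $L$ -- The static problem}\label{sec:first}
We begin with the exact hedgehog.

\begin{lem}\label{lem:model}
Let $\lambda\ge1$ and $f\in L^2(\R^3,\R^3)$ with $f\perp n$. There are $v\perp n$ and $\xi\in\cN$, depending linearly on $f$, such that $(L_n+\lambda)v=f$, the field $v-\xi$ vanishes at $0$, and
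\[
\abs\xi+\norm{v-\xi}_{H^2(B_1)}+\lambda^{1/2}\norm v_{H^1(\R^3)}\le C\norm f
\]
with $C$ independent of $\lambda$.
\end{lem}
\begin{proof}
Let $Z_k$ be orthonormal eigenfields of $\cJ$ with eigenvalues $\mu_k$. By density we may take $f$ to be a finite sum $\sum f_k(r)Z_k$ with $f_k\in C_c^\infty(0,\infty)$. Let $v=\sum v_k(r)Z_k$, where $v_k$ is the solution of the radial equation which is bounded at $0$ and decays at infinity. We test the equation with $v$ and use $\cJ\ge0$ and $\norm{v/r}\le2\norm{\partial_rv}$. This gives $\lambda\norm v+\lambda^{1/2}\norm{\nabla v}\le C\norm f$, and so $\norm{L_nv}\le C\norm f$.

For the six modes with $\mu_k=0$, the radial function $v_k$ solves $(\lambda-\Delta)v_k=f_k$ in $\R^3$, whence $\norm{v_k}_{H^2}\le C\norm f$. We put $\xi=\sum_{\mu_k=0}v_k(0)Z_k$ and estimate $(v_k-v_k(0))Z_k$ by \eqref{eq:Hardy}.

For $\mu_k\ge4$, the function $y=rv_k$ is $O(r^2)$ at $0$ and solves $-y''+\mu_kr^{-2}y+\lambda y=rf_k$. Testing with $y/r^2$ yields
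\[
\int_0^\infty\Big(\frac{y'^2}{r^2}+(\mu_k-3)\frac{y^2}{r^4}+\lambda\frac{y^2}{r^2}\Big)dr=\int_0^\infty rf_k\,\frac y{r^2}\,dr .
\]
Hence the sum $v^\perp$ of these modes satisfies $\norm{v^\perp/r^2}\le\norm f$. Elliptic estimates on dyadic annuli then give $\norm{\nabla^2v^\perp}+\norm{\nabla v^\perp/r}\le C(\norm{L_nv^\perp}+\norm{v^\perp/r^2})\le C\norm f$.
\end{proof}

Fix cut-off functions $\chi_j\in C_c^\infty(U)$ with disjoint supports, equal to $1$ near $b_j$. Let $D$ be the space of all $v\in Y$ of the form
\[
v=v_0+\sum_j\chi_jO_j\xi_j(\cdot-b_j),\qquad v_0\in H^2_N\cap H^2_\Sigma,\quad\xi_j\in\cN,
\]
with the norm $\norm{v_0}_{H^2}+\sum\abs{\xi_j}$. It embeds into $H^1\cap L^\infty$. These are the variations which leave the Bloch points in place.

\begin{lem}\label{lem:pinned}
The operator $L:D\to Y$ is Fredholm of index zero. In particular,
\begin{equation}\label{eq:apriori}
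\norm v_D\le C(\norm{Lv}+\norm v)\qquad(v\in D).
\end{equation}
\end{lem}
\begin{proof}
The operator $L-L^0$ is compact from $H^1$ to $L^2$. It therefore suffices to show that $L^0+\lambda:D\to Y$ is an isomorphism for some $\lambda$.

Near $b_j$ we use \eqref{eq:Q}. The elements of $D$ are there exactly the fields $Q_jv$ with $v\perp n_j$ and $v-\xi(\cdot-b_j)\in H^2_\Sigma$ for some $\xi\in\cN$. With $L_n$ centered at $b_j$,
\begin{equation}\label{eq:conj}
\abs{L^0(Q_jv)-Q_jL_nv}\le C\abs{\nabla Q_j}\abs{\nabla v}+C\Big(\abs{\nabla^2Q_j}+\frac{\abs{\nabla Q_j}}r+\abs{\nabla Q_j}^2\Big)\abs v .
\end{equation}
By \eqref{eq:Hardy} and the Sobolev embedding, the $L^2(B_\varrho(b_j))$-norm of the right hand side is at most $\eps(\varrho)(\abs\xi+\norm{v-\xi}_{H^2})$. Here the $H^2$-norm is taken on a fixed ball, and $\eps(\varrho)\to0$ as $\varrho\to0$. Since $L_n\xi=0$, this also shows that $L^0:D\to Y$ is bounded.

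Take a partition of unity $\psi_0,\dots,\psi_N$ such that, for $j\ge1$, $\psi_j\in C_c^\infty(B_\varrho(b_j))$ equals $1$ near $b_j$. Take cut-offs $\tilde\psi_j$ equal to $1$ near the support of $\psi_j$, with $\tilde\psi_j\in C_c^\infty(B_\varrho(b_j))$ for $j\ge1$ and $\tilde\psi_0=0$ near $\Sigma$. Given $f\in Y$, let $\phi\in H^2_N$ solve $(\lambda-\Delta)\phi=\psi_0f$, and let $v_j$ be the solution from Lemma~\ref{lem:model} for $\psi_jQ_j^Tf$. Then
\[
Kf=\tilde\psi_0P_m\phi+\sum_{j\ge1}\tilde\psi_jQ_jv_j\in D .
\]
The difference $(L^0+\lambda)Kf-f$ consists of the errors \eqref{eq:conj} and of lower order terms supported away from $\Sigma$. The latter are bounded by $C_\varrho(\norm\phi_{H^{7/4}}+\sum\norm{v_j}_{H^1})$. Thus
\[
\norm{(L^0+\lambda)Kf-f}\le\big(C\eps(\varrho)+C_\varrho\lambda^{-1/8}\big)\norm f .
\]
Choosing first $\varrho$ small and then $\lambda$ large, we see that $L^0+\lambda$ is onto.

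The operator $L^0$ is symmetric on $D$. Indeed, $D\subset H^1\cap L^\infty$, and the cut-offs from Lemma~\ref{lem:variation} satisfy $\norm{\nabla\eta_\rho}\to0$. A symmetric operator which is onto is injective.
\end{proof}

We now release the Bloch points. Let $\cD$ be the space of all
\begin{equation}\label{eq:D}
w=w_0+\sum_j\chi_j(\theta_j\times m-a_j\cdot\nabla m),\qquad w_0\in Y\cap H^2_N\cap H^2_\Sigma,\quad\theta_j,a_j\in\R^3,
\end{equation}
with the norm $\norm{w_0}_{H^2}+\sum(\abs{\theta_j}+\abs{a_j})$. The rescaled maps $m(b_j+\rho\,\cdot)$ converge to $O_jn$ in $H^1(B_1)$, and the six fields $e_i\times O_jn$, $O_j\partial_in$ are linearly independent. Hence there are $c,\rho_0>0$ with
\begin{equation}\label{eq:independent}
\norm{\theta_j\times m-a_j\cdot\nabla m}_{L^2(B_\rho(b_j))}\ge c\big(\rho^{3/2}\abs{\theta_j}+\rho^{1/2}\abs{a_j}\big)\qquad(\rho\le\rho_0).
\end{equation}
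On the other hand, \eqref{eq:Hardy} gives
\begin{equation}\label{eq:w0}
\norm{w_0}_{L^2(B_\rho(b_j))}\le C\rho^2\norm{w_0}_{H^2}.
\end{equation}
So the decomposition \eqref{eq:D} is unique. The space $\cD$ does not depend on the cut-offs, and it embeds compactly into $Y$.

\begin{definition}
The equilibrium $m$ is \emph{nondegenerate} if $L$ is injective on $\cD$.
\end{definition}
For $N=0$ this is the property which \cite[Lemma 6.5]{Huber} establishes for small particles under the shape condition.

\begin{lem}\label{lem:free}
We have $\cD\subset\Lambda V$, and $L:\cD\to Y$ is symmetric and Fredholm of index zero. The equilibrium is nondegenerate if and only if $\cG'(0):V\to Y$ is onto.
\end{lem}
\begin{proof}
The field \eqref{eq:D} equals $\Lambda(m\times w_0+\sum\chi_j\theta_j,\sum\chi_ja_j)$. By \eqref{eq:mult} and Lemma~\ref{lem:hessian}, $L$ is therefore bounded and symmetric on $\cD$. The fields \eqref{eq:D} with all $a_j=0$ are exactly the elements of $D$ for which all $\xi_j$ are rotations. They form a closed subspace of codimension $3N$ both in $D$ and in $\cD$. So $L$ has the same index on these two spaces.

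If $L$ is injective on $\cD$, then it is onto, and so is $\cG'(0)=L\Lambda$. Conversely, let $L\Lambda$ be onto and let $w\in\cD$ satisfy $Lw=0$. Writing $w=L\Lambda z$, we get $\norm w^2=(\Lambda z,Lw)=0$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $\cO$ be the set of all $h_0\in C^3(\overline\Omega,\R^3)$ which admit a nondegenerate equilibrium.
\begin{itemize}
\item[(i)] The set $\cO$ is open.
\item[(ii)] Every smooth $h_0$ is a $C^\infty$-limit of fields for which the energy has a unique minimizer, and this minimizer is nondegenerate. In particular, $\cO$ is dense.
\item[(iii)] For fixed smooth $h_0$, any minimizer becomes a nondegenerate minimizer after adding to $\varphi$ a suitable term which is quadratic in the magnetization and has arbitrarily small smooth coefficients.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $m$ be nondegenerate for $h_0$. The map $\cG$ is affine in the static field and jointly of class $C^1$. By the implicit function theorem for submersions, each nearby field has an equilibrium $m_z$, with $z$ small, at which $\partial_z\cG$ is still onto. Let $\tilde L$, $\tilde\Lambda$ and $\tilde V$ be the objects attached to $m_z$ and the same set $U$. The pair $z''=(\theta'',A'')$ in \eqref{eq:dm} belongs to $\tilde V$, and $\partial_z\cG\,z'=(\tilde L\tilde\Lambda z'')^z$. Hence $\tilde L\tilde\Lambda$ is onto, and $m_z$ is nondegenerate by Lemma~\ref{lem:free}.

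(ii) We use the familiar device of penalizing the distance to a given minimizer $m$. By Lemma~\ref{lem:structure}, $m$ is an equilibrium, and it is smooth on $\Omega\setminus\Sigma$. Take nonnegative $\zeta_k\in C_c^\infty(\Omega\setminus\Sigma)$ whose positivity sets cover $\Omega\setminus\Sigma$, and put $\zeta=\sum c_k\zeta_k$. If the numbers $c_k>0$ decrease fast enough, then $\zeta m$ and $\zeta m\otimes m$ are smooth on $\overline\Omega$. For $\eps>0$ and $u\in H^1(\Omega,S^2)$,
\[
E_{h_0+\eps\zeta m}(u)=E_{h_0}(u)+\frac\eps2\int_\Omega\zeta\abs{u-m}^2-\eps\int_\Omega\zeta .
\]
So $m$ is the only minimizer for the field $h_0+\eps\zeta m$. The new linearization is $L+\eps\zeta$. It is injective on $\cD$, because $L\ge0$ there by Lemma~\ref{lem:hessian} and $\zeta>0$ almost everywhere.

(iii) Replace $\varphi(x,u)$ by $\varphi(x,u)-\frac\eps2\zeta(x)(u\cdot m(x))^2$. Then $m$ is still a minimizer, and $L$ again becomes $L+\eps\zeta$.
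\end{proof}

\section{Spectral analysis for $L$ -- The periodic problem}\label{sec:second}
From now on $m$ is nondegenerate. In this section all spaces are complexified.

\begin{lem}\label{lem:resolvent}
For every $\omega\in\R$ and $f\in Y$, the equation $(i\omega\Gamma+L)w=f$ has a unique solution $w\in\cD$. It satisfies $\norm w_\cD+\abs\omega\norm w\le C\norm f$ with $C$ independent of $\omega$.
\end{lem}
\begin{proof}
For $w\in\cD$, the number $(Lw,w)$ is real and $(m\times w,w)$ is purely imaginary. Any solution therefore satisfies
\[
\operatorname{Im}(f,w)=\frac{\omega}{1+\alpha^2}\norm w^2 .
\]
This gives $\abs\omega\norm w\le C\norm f$, and then $\norm w_\cD\le C\norm{Lw}\le C\norm f$. The operator is thus injective. It has index zero by Lemma~\ref{lem:free}, so it is bijective.
\end{proof}

We have to convert $w$ into a pair $z$ with $\Lambda z=w$. The choice made in the proof of Lemma~\ref{lem:free} is not good enough, since $\norm w$ does not control $a_j$ and $\theta_j$. We therefore cut off at a variable scale.

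\begin{lem}\label{lem:lift}
If $\rho_0$ is small enough, then for each $0<\rho\le\rho_0$ there is a real linear map $\cD\to V$, $w\mapsto z$, with $\Lambda z=w$, $A(b_j)=a_j$ and
\begin{align}
\norm z_V+\rho^{-2}\norm z_{V_0}&\le C\big(\norm w_\cD+\rho^{-2}\norm w\big),\label{eq:lift1}\\
\norm z_V&\le C\rho^{-3/2}\norm w_\cD .\label{eq:lift2}
\end{align}
The constant $C$ does not depend on $\rho$.
\end{lem}
\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$. For $w$ as in \eqref{eq:D} put
\[
z^\rho=\sum_j\chi\Big(\frac{\cdot-b_j}\rho\Big)(\theta_j,a_j)\in V,\qquad
\kappa=\sum_j\big(\rho^{-1/2}\abs{\theta_j}+\rho^{-3/2}\abs{a_j}\big).
\]
By scaling, $\norm{z^\rho}_V+\rho^{-2}\norm{z^\rho}_{V_0}\le C\kappa$. The field $v=w-\Lambda z^\rho$ lies in $Y\cap H^2_N\cap H^2_\Sigma$, because $m\in H^3_{\rm loc}(\Omega\setminus\Sigma)$. The operators $\Lambda:V_0\to Y$ and $L\Lambda:V\to Y$ are bounded. Together with \eqref{eq:apriori}, this gives
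\[
\norm v\le\norm w+C\rho^2\kappa,\qquad \norm v_{H^2}\le C(\norm{Lv}+\norm v)\le C(\norm w_\cD+\kappa).
\]
We set $z=z^\rho+(m\times v,0)$. Then $\Lambda z=w$, and by \eqref{eq:mult}
\[
\norm z_V\le C(\norm w_\cD+\kappa),\qquad \norm z_{V_0}\le\norm w+C\rho^2\kappa .
\]
The trivial bound $\kappa\le C\rho^{-3/2}\norm w_\cD$ yields \eqref{eq:lift2}. From \eqref{eq:independent} and \eqref{eq:w0} we get $\rho^2\kappa\le C(\norm w+\rho^2\norm w_\cD)$, which yields \eqref{eq:lift1}.
\end{proof}

For a function on $\TT$ with values in a space $X$, we write $\abs\cdot_X$ for the norm of $H^1(\TT,X)$. A bar denotes the mean over $\TT$.

\begin{lem}\label{lem:linear}
For every $T>0$ there is a real linear operator $\cR_T:H^1(\TT,Y)\to H^1(\TT,V)\cap H^2(\TT,V_0)$ such that $z=\cR_Tf$ solves $\Gamma\Lambda\dot z+L\Lambda z=f$. With $C$ independent of $T$,
\begin{equation}\label{eq:linear}
\abs z_V+\abs{\dot z}_{V_0}\le C\abs f_Y,\qquad \norm{\bar z}_V\le C\norm{\bar f},\qquad \abs{z-\bar z}_{V_1}\le CT^{1/8}\abs f_Y .
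\end{equation}
For each fixed $f$ with $\bar f=0$ we have $\abs{\cR_Tf}_V\to0$ as $T\to0$.
\end{lem}
\begin{proof}
Let $R(\omega):Y\to V$ be $(i\omega\Gamma+L)^{-1}$ followed by the map of Lemma~\ref{lem:lift} with $\rho=\rho_0(1+\abs\omega)^{-1/2}$. By Lemma~\ref{lem:resolvent} and \eqref{eq:lift1},
\[
\norm{R(\omega)f}_V+\abs\omega\norm{R(\omega)f}_{V_0}\le C\norm f .
\]
We define $\cR_T\sum_kf_ke^{2\pi iks}=\sum_kR(2\pi k/T)f_ke^{2\pi iks}$. Then \eqref{eq:linear} follows from Parseval's identity and \eqref{eq:interpolation}.

For the last statement it suffices, by dominated convergence, to show that $R(\omega)f\to0$ in $V$ as $\abs\omega\to\infty$ for each $f\in Y$. By density we may assume $f=\Gamma w_1$ with $w_1\in\cD$. Then
\[
(i\omega\Gamma+L)^{-1}f=(i\omega)^{-1}\big(w_1-(i\omega\Gamma+L)^{-1}Lw_1\big)
\]
is $O(\abs\omega^{-1})$ in $\cD$, and \eqref{eq:lift2} gives $\norm{R(\omega)f}_V=O(\abs\omega^{-1/4})$.
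\end{proof}

\section{Existence of $T$-periodic solutions}\label{sec:main}
\begin{theorem*}
Let $\Omega\subset\R^3$ be any bounded domain with smooth boundary, let $\varphi\in C^\infty(\overline\Omega\times\R^3)$, and let $\alpha\in\R$. There is an open and dense set $\cO\subset C^3(\overline\Omega,\R^3)$ such that the following holds for every $h_0\in\cO$ and for applied fields
\[
h(t,x)=h_0(x)+h_1(t/T,x),\qquad h_1\in C^3(\TT\times\overline\Omega,\R^3).
\]
\begin{itemize}
\item[(a)] There is $\delta>0$ such that LLG has a $T$-periodic hedgehog solution for every $T>0$ and every $h_1$ with $\norm{h_1}_{C^3}\le\delta$.
\item[(b)] For every $h_1$ with $\int_\TT h_1(s,\cdot)\,ds=0$ there is $T_0>0$ such that LLG has a $T$-periodic hedgehog solution for every $0<T\le T_0$.
\end{itemize}
Such solutions exist near every nondegenerate equilibrium $m$ for $h_0$. They have as many Bloch points as $m$. They converge to $m$ in $H^1$, uniformly in time, as $\norm{h_1}_{C^3}\to0$ in case (a) and as $T\to0$ in case (b). For a dense set of fields $h_0$, one can take $m$ to be the unique minimizer of $E_{h_0}$.
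\end{theorem*}
\begin{proof}
Let $\cO$ be the set from Lemma~\ref{lem:generic}, and let $m$ be a nondegenerate equilibrium for $h_0$. We seek a solution of \eqref{eq:z} in the form $z=\cR_Tf$. The equation becomes $f=\Psi(f)$ in $H^1(\TT,Y)$, where
\[
\Psi(f)=\cC(z,\cdot)-\Gamma(\Lambda(z)-\Lambda)\dot z-\big(\cG(z)-\cG'(0)z\big).
\]
The space $H^1(\TT)$ is an algebra and embeds into $C(\TT)$. Hence the $C^3$ maps of Lemma~\ref{lem:chart}(ii) induce maps with Lipschitz derivative on small balls of the corresponding spaces $H^1(\TT,\cdot)$. As long as $\abs z_V$ is small, $\Psi$ is therefore differentiable. With $z'=\cR_Tf'$,
\begin{equation}\label{eq:dPsi}
\Psi'(f)f'=\partial_z\cC(z,\cdot)z'-\Gamma(\Lambda'(z)z')\dot z-\Gamma(\Lambda(z)-\Lambda)\dot z'-(\cG'(z)-\cG'(0))z' .
\end{equation}

\emph{Case (a).} By \eqref{eq:linear} and \eqref{eq:dPsi},
\[
\abs{\Psi(0)}_Y\le C\norm{h_1}_{C^3},\qquad \norm{\Psi'(f)}\le C\big(\norm{h_1}_{C^3}+\abs f_Y\big),
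\]
with $C$ independent of $T$. For small $\delta$, the map $\Psi$ is a contraction of a small ball. Its fixed point satisfies $\abs f_Y\le C\norm{h_1}_{C^3}$.

\emph{Case (b).} Now constants may depend on $h_1$, but not on $T$. Put $f^0=P_mh_1$. It has mean zero, so $\sigma_T:=\abs{\cR_Tf^0}_V\to0$ as $T\to0$. Let $\abs{f-f^0}_Y\le\eps\le1$. Then $\abs z_V\le\sigma_T+C\eps$ and $\abs{\dot z}_{V_0}\le C$.

The first two terms of \eqref{eq:dPsi} are no longer small. However, they depend on $z'$ only as an element of $V_1$. By \eqref{eq:linear}, we may replace $z'$ by its mean and then set $z=0$ in the coefficients. This gives
\[
\Psi'(f)f'=Wf'+O\big(\eps+\sigma_T+T^{1/8}\big)\abs{f'}_Y,\qquad
Wf'=\partial_z\cC(0,\cdot)\bar z'-\Gamma(\Lambda'(0)\bar z')\dot z .
\]
The function $Wf'$ is linear in $h_1$, $\nabla h_1$ and $\dot z$, with coefficients independent of $s$. So it has mean zero. Moreover, $\abs{Wf'}_Y\le M\norm{\bar f'}$ with a constant $M\ge1$ independent of $\eps$ and $T$. Consequently $W$ has norm at most $1/4$ with respect to the equivalent norm
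\[
\abs{f'}_*=4M\norm{\bar f'}+\abs{f'-\bar f'}_Y\ \ge\ \abs{f'}_Y .
\]
We fix $\eps$ so small that, for all small $T$, the map $\Psi$ has Lipschitz constant $1/2$ on the ball $\abs{f-f^0}_*\le\eps$. Since $\abs{\Psi(f^0)-f^0}_*\le C\sigma_T$, this ball is invariant for small $T$. The fixed point satisfies $\abs{f-f^0}_*\le C\sigma_T$, and hence $\abs z_V\le C\sigma_T$.

\emph{Properties of the solution.} In both cases we have found a solution $z\in H^1(\TT,V)\cap H^2(\TT,V_0)$ of \eqref{eq:z}, and $\abs z_V$ tends to zero in the stated limit. In particular $z\in C(\TT,V)\cap C^1(\TT,V_0)$. By Lemma~\ref{lem:chart}, the map $t\mapsto m_{z(t/T)}$ belongs to $C(\R,H^1)\cap C^1(\R,L^2)$, consists of hedgehog maps, and solves \eqref{eq:LLG} for every $t$. Its Bloch points are $b_j+A(t/T,b_j)$. They are of class $C^1$ because
\[
A\in H^1(\TT,H^3)\cap H^2(\TT,H^1)\subset H^{13/8}(\TT,H^{7/4})\subset C^1(\TT,C^0).
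\]
The energy identity \eqref{eq:energy} follows from Lemma~\ref{lem:chart}(iii), the chain rule and \eqref{eq:LLG}. The last statement of the theorem is Lemma~\ref{lem:generic}(ii).
\end{proof}

By Lemma~\ref{lem:generic}(iii), statements (a) and (b) also hold for any prescribed smooth $h_0$, including $h_0=0$, after an arbitrarily small change of the anisotropy. We close with two complements.

\paragraph{Moving Bloch points occur in every body.}
Assume $0\in\Omega$. Let $m$ be a minimizer for a field with $\abs{h_0(x)-\kappa x}\le1$. Comparison with $n$ gives
\[
\norm{\nabla m}^2+\kappa\int_\Omega\abs x\,\abs{m-n}^2\le\norm{\nabla n}^2+C\norm{m-n}.
\]
As $\kappa\to\infty$, such minimizers converge to $n$, first in $L^2$ and then in $H^1$. Along a subsequence they converge in $H^1$ on some small sphere around $0$, so their degree on it is eventually one. Hence they all have Bloch points once $\kappa$ is large. By Lemma~\ref{lem:generic}(ii), some of them are nondegenerate.

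For such an $m$, fix $\omega=2\pi/T$ and let $h_1=\eps\operatorname{Re}(e^{2\pi is}\hat h)$ with $\hat h$ smooth. The fixed point in case (a) is $P_mh_1+O(\eps^2)$. Therefore
\[
b_j(t)=b_j+\eps\operatorname{Re}(e^{i\omega t}a_j)+O(\eps^2),
\]
where $a_j$ is the coefficient in \eqref{eq:D} of $(i\omega\Gamma+L)^{-1}P_m\hat h$. The resolvent maps $Y$ onto $\cD$, and the fields $P_m\hat h$ are dense in $Y$. So $a_j\ne0$ for all $\hat h$ outside a proper closed subspace, and the Bloch point moves.

\paragraph{Degenerate ground states need not continue.}
Let $\Omega$ be a ball of small radius $R$, and let $\varphi=m_3^2$ and $h_0=0$. Write $\langle m\rangle$ for the spatial mean. Since $H[c]=-c/3$ in $\Omega$ for constant $c$, the stray field energy is at least $\frac16(\abs\Omega-\norm{m-\langle m\rangle}^2)$, with equality for constant maps. By Poincar\'e's inequality, the minimizers are the constants on the equator.

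Let $h=\eps(\cos t,\sin t,0)$ with $0<\eps\le1$. Suppose that a regular $2\pi$-periodic solution stays $H^2$-close to one of these minimizers. We test LLG with $-\Delta m$ and subtract from the lower order terms their value at $\langle m\rangle$. This gives
\[
\frac12\frac d{dt}\norm{\nabla m}^2+\norm{\Delta m}^2\le\norm{\nabla m}_{L^4}^4+C\norm{m-\langle m\rangle}\,\norm{\Delta m}\le\frac12\norm{\Delta m}^2 .
\]
By periodicity, $m$ is constant in space. We multiply \eqref{eq:LLG} by $m_t-e_3\times m$ and integrate over a period. As $h_t=e_3\times h$, the applied field drops out. If $\psi$ denotes the azimuth of $m$, which is periodic, we obtain with Wirtinger's inequality
\[
\int\abs{m_t}^2dt=\int m_t\cdot(e_3\times m)\,dt=-\int m_3^2\,\psi_t\,dt\le C\max\abs{m_3}\int\abs{m_t}^2dt .
\]
Since $m_3$ is small, $m$ is also constant in time. This is impossible in a rotating field. Thus no such solution exists, however small $\eps$ is.

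\end{document}
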